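\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\parskip\medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}

\title{Deciding well-quasi-order in pattern classes without long paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an algorithm that decides whether a finitely based pattern class is well-quasi-ordered, provided that the class does not contain monotone grid classes with arbitrarily long paths. This covers all classes of bounded tree-width and all classes of growth rate less than $4$. The algorithm also succeeds inside every monotone grid class with at most one cycle per component. Using grids and regular languages, we show that in all these cases the only obstruction is a periodic antichain of an explicit form.
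\end{abstract}

\section{Introduction}

A permutation $\sigma$ is a \emph{pattern} of $\pi$ if some points in the plot of $\pi$ are arranged like the points of $\sigma$. A \emph{pattern class} is a set of permutations closed under taking patterns, and $\Av(B)$ is the class of permutations with no pattern in $B$. A class is \emph{well-quasi-ordered} (wqo) if it has no infinite antichain. Whether this property can be decided from a finite basis $B$ is a long-standing problem \cite{BRV,HR}, one of a family discussed by Cherlin \cite{Ch}.

Much of what is known comes from monotone grid classes. Murphy and Vatter \cite{MV} proved that such a class is wqo exactly when its graph is a forest. Bevan, Brignall and Ru\v{s}kuc \cite{BBR} studied subclasses of grid classes with at most one cycle per component. They characterized the stronger property of \emph{labelled} wqo there, and wqo itself in certain cases. For graphs, Dumas and Lopez \cite{DL} showed that labelled wqo is decidable for finitely presented classes of bounded clique-width. Duron, M\"ahlmann and Toru\'nczyk \cite{DMT} showed that hereditary labelled wqo classes always have bounded clique-width.

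The labelled results do not answer the original question. Labels allow the two ends of any long path to be marked, whereas without labels we must find out whether the class itself supplies the marks. For instance, the patterns of the increasing oscillation $2,4,1,6,3,8,5,\dots$ form a finitely based class that is wqo but not labelled wqo.

Our starting point is the method of Albert, Atkinson and Brignall \cite{AAB}, who enumerated classes by placing their permutations in a grid, giving each row and column a reading direction, and encoding the result in a regular language. We apply that method to the path-like parts of a permutation, where regularity allows pumping. The obstruction that emerges is an \emph{anchored coil}: a periodic path that is blocked at both ends. It is defined in Section~\ref{sec:grid}.

Following Jel\'inek, Opler and Pek\'arek \cite{JOP}, a class has the \emph{long path property} if it contains monotone grid classes whose graphs are arbitrarily long paths.

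\begin{theorem}\label{main}
Let $\C=\Av(B)$ with $B$ finite.
\begin{enumerate}
\item[(a)] If some member of $\C$ has an anchored coil, then $\C$ is not wqo.
\item[(b)] If $\C$ does not have the long path property, then an integer $N$ can be computed from $B$ such that $\C$ is wqo unless some member has an anchored coil of period at most $N$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{algorithm}
There is an algorithm which, given a finite set $B$, correctly decides whether $\Av(B)$ is wqo whenever it halts. It halts if $\Av(B)$ lacks the long path property, and in particular if $\Av(B)$ has bounded tree-width or lower growth rate less than $4$. It also halts if $\Av(B)$ lies in a monotone grid class with at most one cycle in each component.
\end{corollary}

Here the tree-width of a permutation is that of the graph joining points consecutive in position or in value, and the lower growth rate is $\liminf|\C_n|^{1/n}$.

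We do not settle the problem for all finite bases. The algorithm fails to halt exactly on those finitely based classes that have the long path property but no anchored coil, and we do not know whether any exist.

One further definition is needed. A set of permutations is \emph{labelled wqo} if, whenever their points are labelled from a wqo set, every infinite sequence has a term that embeds in a later one without decreasing any label. The proof then runs as follows.

\begin{description}
\item[Anchored coils (Section \ref{sec:anti}).] Overlapping periodic coils coincide, and so an anchored coil can be pumped into an infinite antichain.
\item[Arbitrary coils (Section \ref{sec:coils}).] Without anchored coils, every coil is periodic and undisturbed apart from a bounded number of places.
\item[Bounded width (Section \ref{sec:width}).] Cutting the periodic coils short leaves a labelled wqo set. Their lengths are then restored from the labels.
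\item[Classes without long paths (Section \ref{sec:paths}).] Large width forces a long path or an anchored coil.
\end{description}

\section{Monotone grid classes and coils}\label{sec:grid}

Throughout, $\C=\Av(B)$ and $b\ge2$ bounds the lengths of the elements of $B$. We treat a permutation as a finite set of points with a horizontal and a vertical order. Each point has a \emph{coordinate} in each order.

The \emph{monotone grid class} of a $0/{\pm1}$ matrix consists of the permutations that can be divided into columns and rows so that each cell is empty, increasing or decreasing as the matrix prescribes. Its \emph{graph} has the rows and columns as vertices and the non-zero cells as edges. Suppose the graph is a forest. Then the rows and columns can be directed so that the points of any gridded permutation can be listed in an order that agrees with every row and every column \cite{VW}. This is the reading order used in \cite{AAB}.

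We keep the directions but drop monotonicity. A \emph{line} of a permutation is an interval of the horizontal order (a \emph{column}) or of the vertical order (a \emph{row}), together with a direction. A \emph{frame} is a set of lines in which no two columns overlap and no two rows overlap. If each point of a set $Y$ lies in a column and a row of a frame, we make $Y$ a digraph by writing $p\to q$ when $p$ precedes $q$ in some line.

Let $\ell_1\cdots\ell_n$ be a word whose letters are lines of a frame, alternately columns and rows. A \emph{coil} with this word is a sequence of distinct points $p_0,\dots,p_n$ such that
\begin{itemize}
\item $p_i$ precedes $p_{i-1}$ in $\ell_i$ (this pair of coordinates is \emph{link} $i$), and
\item if $i<j$ and $\ell_i=\ell_j$, then link $i$ wholly precedes link $j$.
\end{itemize}
The points $p_1,\dots,p_{n-1}$ are \emph{inner}. Each of $p_0$ and $p_n$ has one \emph{loose} coordinate, which belongs to no link. We shrink each line to the smallest interval containing its links. Reversing the sequence and all the directions gives another coil. For example, with one column and one row the two orders read
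\[
p_1\,p_0\;\;p_3\,p_2\;\;p_5\,p_4\;\cdots\qquad\text{and}\qquad p_2\,p_1\;\;p_4\,p_3\;\;p_6\,p_5\;\cdots,
\]
which gives an oscillation. The name and the digraph come from \cite{BBR}, where coils wind around a cycle of monotone cells. Marking both ends of such a path is the classical way to build antichains \cite{MV}.

\begin{lemma}\label{geodesic}
A shortest directed path in $Y$, read backwards, is a coil. Among the inner points of a coil, no arc lowers the index by more than $1$.
\end{lemma}

\begin{proof}
Let $p_n\to\dots\to p_0$ be shortest, with $p_i$ preceding $p_{i-1}$ in $\ell_i$. If $\ell_i=\ell_{i+1}$ there is a shortcut, so columns and rows alternate. If $\ell_i=\ell_j$ with $i<j$, then $p_{i-1}$ precedes $p_j$, since otherwise $p_j\to p_{i-1}$ is a shortcut. For the second statement, when $j\ge i+2$ both links containing $p_i$ have smaller indices than both links containing $p_j$.
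\end{proof}

A coil is \emph{clean} if its lines contain no coordinates other than those of its links. It is \emph{tidy of period $m$} if it is clean, its word has period $m$, and it has at least $(b+3)(m+1)$ links. The word of a tidy coil extends periodically in both directions.

To classify the last end of a tidy coil, let $q_1,q_2$ be the next two points after the line $\ell_{n+1}$ in its direction, in so far as they exist. The end is
\begin{itemize}
\item \emph{free} if $q_1=p_n$;
\item \emph{extendable} if $q_2=p_n$ and $q_1$ is not on the coil, so that $p_{n+1}=q_1$ gives a longer tidy coil;
\item \emph{anchored} otherwise.
\end{itemize}
The first end is classified by reversal. An \emph{anchored coil} is a tidy coil with both ends anchored.

One kind of anchored end needs separate attention. Suppose $q_2=p_n$ and $q_1$ is on the coil. This coordinate of $q_1$ is in no link, for otherwise $q_2$ would be its partner. Hence it is the loose coordinate of $p_0$, and we call the end \emph{closed}. In that case the first end is not free, because $p_0$ lies between $p_n$ and the last point of a line.

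Let $\pi$ have a tidy coil of period $m$ with $n$ links. Define $\pi_t$ by replacing the contents of its lines with those for the periodic word of length $n+tm$, leaving the loose coordinates and all other points in place. We allow negative $t$ as long as the coil remains tidy. The ends keep their types.

\begin{lemma}\label{pump}
If $\pi\in\C$ then every $\pi_t\in\C$. If a member of $\C$ has an anchored coil of period $m$, then so does a member of length at most $(b+4)(m+1)+3$.
\end{lemma}

\begin{proof}
Choose at most $b$ points of $\pi_{t+1}$. Some $m+1$ consecutive inner points are not chosen, and lowering all later indices by $m$ embeds the chosen points in $\pi_t$. Conversely, $b$ points of $\pi_t$ miss an inner point, and raising all later indices by $m$ embeds them in $\pi_{t+1}$. So all the $\pi_t$ have the same patterns of length at most $b$.

For the second statement, take $t$ as small as possible and keep only the coil and the points $q_1,q_2$ at its two ends.
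\end{proof}

\section{Anchored coils}\label{sec:anti}

\subsection{Overlapping coils}

Two points are \emph{neighbours} if they are consecutive in one of the two orders. A tidy coil of period at most $N$ has two evident properties.
\begin{itemize}
\item[(T1)] If a point is more than $N+1$ steps from both ends, then its neighbours lie in its own lines, and their indices differ from its own by at most $N+1$.
\item[(T2)] Of two points at least two places apart in a line, the later has the larger index.
\end{itemize}

\begin{lemma}\label{overlap}
For each $N$ there is $D_0$ with the following property. Let $Q=(p_i)$ and $Q'=(p'_i)$ be tidy coils of period at most $N$ in one permutation, sharing a point at least $D_0$ steps from the ends of both. Then, after possibly reversing $Q'$ and shifting its indices, they have the same periodic word, and $p_i=p'_i$ whenever both are defined.
\end{lemma}

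\begin{proof}
By (T1), we can take $D_0$ so large that a ball of any prescribed radius about the shared point, in the graph of neighbours, lies far from the ends of both coils. The next two paragraphs take place in such a ball, with radius depending only on $N$. Write $\tau$ and $\tau'$ for the two indices of a point.

Let $Q$ have period $m$. The points $p_i$ and $p_{i+m}$ share a column and a row of $Q$ and are at least two places apart in each. By (T1) they share a column and a row of $Q'$ too. By (T2), the two coils direct this column in the same way if and only if $\tau'(p_{i+m})>\tau'(p_i)$, and likewise for the row. So at each point the directions agree in both lines or in neither. The ball is connected, so after reversing $Q'$ if necessary they agree throughout.

A step to the next point of a line lowers each index by at most $1$, and the move from $p_j$ to $p_{j-1}$ is such a step. Take a point $x$ and a point $y$ lying $4N$ places later in the same line. Following $Q$ from $y$ down to $x$ gives
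\[
\tau'(y)-\tau'(x)\le\tau(y)-\tau(x),
\]
and following $Q'$ gives the reverse inequality. So every step of $Q$ from $y$ to $x$ lowers $\tau'$ by exactly $1$, and the coils share more than $2N$ consecutive links. In either coil, two of these links are consecutive in a line exactly when one immediately follows the other. Thus the words agree on this stretch, and by the theorem of Fine and Wilf their periodic extensions agree.

Each further link occupies the two places next to the preceding link of its line. The agreement therefore spreads in both directions.
\end{proof}

\subsection{The antichain}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Let $\pi\in\C$ have an anchored coil of period $m$. All the $\pi_t$ lie in $\C$. Suppose that they form a wqo set. Then for infinitely many $t$ we can choose an embedding of $\pi_t$ into some $\pi_{t'}$ that has more than $|\pi_t|$ inner points. The inner points in the image fall into maximal \emph{runs} of consecutive indices.

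We first show that these runs are of unbounded length. Colour the inner points of $\pi_t$ by their cells, give the first and last inner points special colours, and give all other points one further colour. By Lemma~\ref{geodesic} there is no colour-preserving embedding into a longer $\pi_s$, since the directed path from the last inner point to the first would be too short.

Now suppose the runs were bounded. Each coloured $\pi_t$ would then be described by a bounded amount of data (the non-inner points of $\pi_{t'}$ that are used, and the runs at the two ends) and a word over a finite alphabet. This word lists the remaining runs by starting index modulo $m$, length and colours. For equal data, a subword gives a colour-preserving embedding. This contradicts Higman's lemma \cite{Hi}.

So for some $t$ there is a very long run. Its preimage is a tidy coil $J$ in $\pi_t$. On at least one side the run stops at an unused inner point, and so that end of $J$ is free. Let $Q=(p_0,\dots,p_n)$ be the anchored coil of $\pi_t$. All but a bounded number of points of $\pi_t$ are at least $D_0$ steps from the ends of $Q$, so Lemma~\ref{overlap} applies to $J$ and $Q$. Reversing both if necessary, we may assume that the last end of $J$ is free.

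The coil $J$ cannot stop before $p_n$, since the next link of $Q$ would then show that its end is not free. It cannot stop at $p_n$, since that end of $Q$ is anchored. So $J$ continues past $p_n$. This means that the last end of $Q$ is closed and that the next point of $J$ is $p_0$.

We claim, for $j=0,\dots,m-1$, that $J$ goes from $p_j$ to $p_{j+1}$ along link $j+1$ of $Q$, and that the line $\ell_{j+1}$ of $Q$ lies beyond $\ell_{n+2+j}$ and has the same direction. On reaching $p_j$, the coil $J$ either continues or ends freely. So the coordinate of $p_j$ in link $j+1$ of $Q$ occupies one of the two places after the latest link of $J$ in the continuation of $\ell_{n+2+j}$. There are two cases.
\begin{itemize}
\item That latest link is one of the links $1,\dots,j$ of $Q$. Then the two places form the next link of $Q$ in the same line, and this must be link $j+1$.
\item Otherwise the two places enter the line $\ell_{j+1}$ of $Q$ from outside. Link $j+1$ is not the last link of that line, so it is the first, and the directions agree.
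\end{itemize}
In both cases $p_j$ is in the second place. So $J$ does not end here, and the claim follows by induction.

As $j$ varies, $\ell_{n+2+j}$ ranges over all the lines of $Q$. Every line thus has another line of the same direction beyond it, which is impossible.
\end{proof}

\section{Arbitrary coils}\label{sec:coils}

This is where regular languages are used. Removing some links from a coil divides it into shorter coils, which we call \emph{pieces}.

\begin{proposition}\label{pieces}
From $k$ and $b$ one can compute $N=N(k)$ and $K=K(k)$ with the following property. Suppose no member of $\C$ has an anchored coil of period at most $N$. Then every coil with at most $k$ lines in a member of $\C$ can be divided, by removing at most $K$ links, into clean pieces whose words have period at most $N$.
\end{proposition}

\begin{proof}
Consider permutations consisting of a coil with at most $k$ lines and at most two other points. At most six coordinates belong to no link. We encode such a permutation by the word of the coil. Each of these extra coordinates that lies inside a line is recorded as a decoration on the link that it interrupts or follows. The frame and the places of the other extra coordinates form a bounded amount of further data.

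Fix this data. The relative position of two coil points is determined by their letters, by the order of their indices, and by whether those indices are consecutive. Extra coordinates are located by the decorations. So the presence of a given pattern is a first-order property of the word, and the words encoding members of $\C$ form a regular language with a computable automaton. Let $N$ bound the number of states over all choices of the data and all bases with lengths at most $b$.

Now take a coil with at most $k$ lines in a member of $\C$. Remove the first and last link of each line, and consider one of the resulting stretches. Call link $i$ \emph{spoilt} if a coordinate belonging to no link lies between its first point and the first point of the next link in the same line. Among the indices $i$ for which links $i,\dots,i+2N$ lie in the stretch, call $i$ \emph{bad} if link $i$ is spoilt or if $\ell_i\cdots\ell_{i+2N}$ has no period at most $N$. We claim that any two bad indices differ by at most $20N$.

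Suppose $i$ and $j$ are bad with $j>i+20N$. Keep only the coil and, for each of these two links that is spoilt, one point that spoils it. The encoding has $N$ consecutive undecorated letters between positions $i+2N$ and $j$. By the pumping lemma these contain a non-empty factor $v$, with $|v|\le N$, that can be repeated as often as we wish without leaving $\C$. After many repetitions, the copies of $v$ form a tidy coil $Q$ of period $|v|$.

Extend $Q$ along the pumped coil in both directions, as far as it remains tidy with this period. Since $i$ and $j$ are bad, it reaches neither link $i$ nor link $j+2N$ (in the original numbering).

Let $p_s$ be its last point, and let $\ell$ be the line that periodicity requires next. The pumped coil has a later link in $\ell$, because last links were removed from the stretch. Suppose $p_s$ occupied one of the two places after the last link of $Q$ in $\ell$. Then $p_s$ would lie in the line $\ell$ of the pumped coil, so link $s+1$ would be in $\ell$ and would fill those two places. Thus $Q$ could be extended further. Hence the last end of $Q$ is anchored, and by symmetry so is the first. This contradiction proves the claim.

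From each of the at most $2k+1$ stretches, remove the last $2N$ links and an interval of at most $20N+1$ links containing all the bad indices. The remaining pieces have no spoilt links, so they are clean. They have period at most $N$ by the theorem of Fine and Wilf.
\end{proof}

\section{Bounded width}\label{sec:width}

\subsection{Decompositions}

For a set $A$ of points of $\pi$, let $\rho(A)$ be the number of maximal intervals of $A$ in the horizontal order plus the number in the vertical order. Add a point $\infty$ that closes both orders into cycles. The two cycles form a $4$-regular multigraph, in which exactly $2\rho(A)$ edges leave $A$.

A \emph{decomposition} of $\pi$ is a rooted binary tree whose leaves are the points. We identify each node with the set of leaves below it. The \emph{width} of $\pi$ is the least $d$ for which some decomposition has $\rho\le d$ at every node.

The main result of this section is

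\begin{theorem}\label{bounded}
If all members of $\C$ have width at most $d$, and none has an anchored coil of period at most $N(2d)$, then $\C$ is wqo.
\end{theorem}

We use two results of Geelen, Gerards and Whittle \cite{GGW}. The first is their theorem on linked branch decompositions, applied to the cut function of our multigraph. The second is their form of Robertson and Seymour's lemma on trees.

\begin{itemize}
\item[(G1)] Every permutation has a decomposition of least width that is \emph{linked}: for nodes $A\subseteq A'$, the minimum of $\rho(S)$ over all sets $A\subseteq S\subseteq A'$ is attained at a node on the path from $A$ to $A'$.
\item[(G2)] Let the nodes of an infinite forest of finite rooted binary trees have ranks from a finite set of integers. Let $\preceq$ be a quasi-order on the nodes with no infinite strictly descending chain. Assume that $A\preceq A'$ whenever $A$ is a descendant of $A'$ of equal rank and no node between them has smaller rank. If the leaves are wqo but the roots are not, then there is an infinite antichain of non-leaf nodes whose left children form an ascending sequence, as do their right children.
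\end{itemize}

\subsection{Permutations without long coils}

\begin{lemma}\label{labelled}
Let $\E$ be a set of permutations of width at most $d$ in which the coils with at most $2d$ lines have bounded length. Then $\E$ is labelled wqo.
\end{lemma}

\begin{proof}
Take an infinite sequence of labelled members of $\E$, each with a linked decomposition of width at most $d$. Call a pair of nodes $A\subset A'$ with $\rho(A)=\rho(A')$ \emph{straight} if every interval of $A'$ meets $A$. A \emph{tube} of length $h$ is a sequence of nodes $A_0\subset\dots\subset A_h$ with a common value $e$ of $\rho$, such that no consecutive pair is straight and every node between $A_0$ and $A_h$ has $\rho\ge e$.

We show that tubes have bounded length. For $i<j$, fewer than $e$ intervals of $A_j$ meet $A_i$. By Ramsey's theorem, a very long tube contains a long one in which this number is a constant $r<e$. Let $I_1,\dots,I_r$ be the intervals of $A_h$ that meet $A_0$. For $i<h$, the $r$ intervals of $A_{i+1}$ that meet $A_i$ all meet $A_0$, and one of them lies in each $I_s$. Hence both coordinates of every point of $A_i$ lie in the $I_s$, and every point lying between two points of $A_i$ in one $I_s$ belongs to $A_{i+1}$.

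Cut each $I_s$ next to a point of $A_0$, and direct the two parts away from the cut. This gives a frame with at most $2d$ lines and a digraph on $A_{h-1}$. Any point that precedes a point of $A_i$ in a line belongs to $A_{i+1}$.

Let $S$ consist of the points from which $A_0$ can be reached, including $A_0$ itself. If $S\subseteq A_{h-2}$, then $S$ meets every line in an initial segment. So $\rho(S)\le r<e$, contrary to linkedness. Otherwise some shortest path has at least $h-1$ arcs, and it is a coil by Lemma~\ref{geodesic}. Thus tubes have length at most some $H$.

Give a node $A$ the rank $(H+1)\rho(A)+h(A)$, where $h(A)$ is the greatest length of a tube ending at $A$. Write $A\preceq A'$ if they have the same numbers of horizontal and of vertical intervals, and some labelled embedding of $A$ into $A'$ sends each interval into the corresponding one. This quasi-order has no infinite strictly descending chain, and the leaves are wqo.

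Suppose $A$ is a proper descendant of $A'$ of equal rank, with no smaller rank between them. The pair is straight, since otherwise $h(A')>h(A)$. So each interval of $A'$ contains exactly one interval of $A$, and inclusion shows that $A\preceq A'$.

If the roots were not wqo, (G2) would supply an antichain of nodes with ascending children. The intervals of two children can be interleaved and grouped into the intervals of their parent in only finitely many ways. For two nodes of the antichain where this is done in the same way, the embeddings of the children combine into an embedding of the parents. This is a contradiction, so the roots are wqo.
\end{proof}

\subsection{Restoring the coils}

\begin{proof}[Proof of Theorem \ref{bounded}]
Put $k=2d$, $N=N(k)$ and $K=K(k)$. In this proof all tidy coils have at most $k$ lines and period at most $N$. Let $D$ be large in terms of $b$, $N$, $K$ and $D_0$.

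A tidy coil is \emph{maximal} if neither end is extendable. Every tidy coil extends to a maximal one. Since no coil is anchored, a maximal coil has a free end, and therefore has no closed end. It follows that two maximal coils which agree as in Lemma~\ref{overlap} are equal.

Let $\pi\in\C$. Orient each maximal coil $p_0,\dots,p_n$ with $n>2D$ so that its last end is free. Call $p_D,\dots,p_n$ its \emph{ray}, call $p_D,\dots,p_{2D}$ its \emph{stem}, and call the rest of the ray its \emph{tail}.

\emph{Distinct rays are disjoint.} Suppose the rays of $Q$ and $Q'$ share the point $p_i$ of $Q$. In the line of link $i$, both neighbours of $p_i$ are points of $Q$ with smaller index. Every point of $Q'$ other than its first has a neighbour on $Q'$ in each order; for the last point this uses freeness. So we can step to a common point with smaller index in $Q$, changing each index by at most $N+1$.

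Take $D_0(N+2)$ such steps, and then $D_0$ steps with the roles of $Q$ and $Q'$ exchanged. As $D$ is large, we arrive at a common point at least $D_0$ steps from the ends of both coils. By Lemma~\ref{overlap}, $Q=Q'$.

\emph{Deleting the tails.} Let $\pi^-$ be $\pi$ with all tails deleted. A coil in $\pi^-$ is also a coil in $\pi$. If it has at most $k$ lines and is sufficiently long, then by Proposition~\ref{pieces} it has a piece with more than $2D$ links that is tidy in $\pi$. This piece lies in a maximal coil and so contains a point of a tail, which is impossible. By Lemma~\ref{labelled}, the permutations $\pi^-$ form a labelled wqo set.

Label each stem point by the frame and word of its stem, its index, and the length $n$ of its coil. Labels are comparable when the first three items agree, and are then ordered by $n$. Give all other points one further label. Any infinite sequence in $\C$ now has a term $\pi$ and a later term $\sigma$ with a labelled embedding $f\colon\pi^-\to\sigma^-$.

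\emph{Stems go to stems.} The image of a stem $(p_i)$ is a coil in $\sigma^-$. By Proposition~\ref{pieces} it has a clean piece $f(p_a),\dots,f(p_c)$ with $c-a>N$. The labels show that $f(p_a)=p'_a$ for some stem $(p'_i)$ with the same frame and word. In a clean coil the two points of a link are neighbours, in an order and direction given by the word. Hence $f(p_i)=p'_i$ for $a\le i\le c$.

Next, $p_{c+1}$ lies between $p_c$ and the previous link in the line $\ell_{c+1}$. The only point between their images is $p'_{c+1}$, so $f(p_{c+1})=p'_{c+1}$. Repeating this argument forwards, and its mirror image backwards, gives $f(p_i)=p'_i$ on the whole stem.

\emph{Extending the embedding.} The labels ensure that the second coil is at least as long as the first, so we can put $f(p_i)=p'_i$ on the tail as well. Do this for every ray. Since its last end is free, we may add the loose coordinate of the last point of a ray to the line that it follows. Each line of a ray is then an interval which meets the stem and whose internal order is determined by the word. So $f$ preserves comparisons within such a line. In any other comparison, a tail point can be replaced, in both $\pi$ and $\sigma$, by a stem point of the same line. Therefore $f$ embeds $\pi$ in $\sigma$.
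\end{proof}

\section{Classes without long paths}\label{sec:paths}

\subsection{Bounding the width}

Suppose that $\C$ contains no monotone grid class whose graph is a path on $m$ vertices. A grid class with a vertex of degree $b$ contains every permutation of length at most $b$, and hence a basis element. So every tree whose grid class lies in $\C$ has at most $k=b^m$ vertices.

\begin{theorem}\label{widthbound}
If, in addition, no member of $\C$ has an anchored coil of period at most $N(k)$, then the width of $\C$ is bounded by a computable function of $b$ and $m$.
\end{theorem}

We begin with a standard argument that produces a well-linked set.

\begin{lemma}\label{linkedset}
If $\pi$ has width greater than $d\ge2$, then there is a set $W$ of more than $d/2-1$ points such that every set $S$ of points satisfies
\[
2\rho(S)\ge\min(|W\cap S|,|W\setminus S|).
\]
\end{lemma}

\begin{proof}
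Some set $A$ with $|A|\ge2$ and $\rho(A)\le d$ cannot be split into two non-empty parts with $\rho\le d$, since otherwise repeated splitting would give a decomposition of width at most $d$. Removing one point raises $\rho$ by at most $2$, so more than $2d-4$ edges leave $A$. Let $W$ be the set of their ends in $A$.

Split $A$ into two non-empty parts. Suppose that each part sent at least as many edges out of $A$ as there are edges between the parts. Then both parts would have $\rho\le\rho(A)$. So the number of edges between the parts exceeds the number of points of $W$ in one of them. Apply this to $A\cap S$ and $A\setminus S$.
\end{proof}

The proof of the theorem grows parallel copies of a tree around $W$. This idea resembles the use of insulation in \cite{DMT}.

\begin{proof}[Proof of Theorem \ref{widthbound}]
Put $N=N(k)$ and $K=K(k)$, and choose $g$ with
\[
(g-4K)/(K+1)\ge 8N+2k+12.
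\]
Let $\pi\in\C$ have a very large set $W$ as in Lemma~\ref{linkedset}. A \emph{system} consists of a frame, a set of cells forming a spanning tree on its lines, and \emph{strands} $X_1,\dots,X_n$. Each strand has one point in each of these cells and includes a point of $W$. In every line, $X_i$ wholly precedes $X_{i+1}$.

A system contains every permutation of length at most $n$ in the grid class of its tree: list the points in reading order and take the $i$th from $X_i$. If $n\ge b$, that grid class therefore contains no basis element, and so lies in $\C$. Thus no system has $k+1$ lines and $b$ strands.

Choose $b=n_{k+1}\ll n_k\ll\dots\ll n_2\ll|W|$, each large enough for the Ramsey arguments below. These numbers are computable. By the Erd\H{o}s--Szekeres theorem there is a system with $2$ lines and $n_2$ strands. Take the largest $j$ for which there is a system with $j$ lines and $n_j$ strands, so that $j\le k$.

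\emph{Closing the system.} The \emph{zone} $[i,i']$ of a line runs from the first point of $X_i$ to the last point of $X_{i'}$. Say that a quadruple $a<i<i'<z$ \emph{leaks} if some point has one coordinate in the zone $[i,i']$ of a line, and its other coordinate in the zone $[a,z]$ of no line. By Ramsey's theorem we may keep many strands, renumbered $1,\dots,n$, so that all quadruples leak or none does. Shrink the lines to their zones $[1,n]$.

Suppose all leak, and take a point $q_i$ that witnesses this for each quadruple $(1,2i,2i+1,n)$. We can select $n_{j+1}$ of these points with one coordinate in the same line, and with their other coordinates monotone in $i$ and in the same gap between lines. These other coordinates span a new line. The strands $X_{2i}\cup\{q_i\}$ then form a system with $j+1$ lines, contrary to the choice of $j$.

So no quadruple leaks, and we may take $n=5g$. The \emph{position} of a coordinate in a line is the largest $i$ such that the first point of $X_i$ does not come after it. Let $Y$ be the set of points having a coordinate with position between $2$ and $n-2$. Every point of $Y$ lies in a column and a row, and its two positions differ by at most $2$. Call its position in its column its \emph{height}. If $p\to q$, the height of $p$ exceeds that of $q$ by at most $4$. Let $Y_i$ be the set of points of $Y$ from which $X_i$ can be reached.

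\emph{First case: for $i=2$ and for $i=2g+2$, all points of $Y_i$ have height less than $i+g$.} Each $Y_i$ is an initial segment of $Y$ in every line. The set $S=Y_{2g+2}\setminus Y_2$ has all its positions between $2$ and $3g+4$, where every point belongs to $Y$. So $S$ meets each line in an interval, and $\rho(S)\le k$. But $S$ contains the strands numbered $g+2$ to $2g+2$ and misses those from $3g+2$ onwards. This contradicts the choice of $W$.

\emph{Second case: for one of these values of $i$, a point of height at least $i+g$ can reach $X_i$.} A shortest such path gives a coil that climbs by at least $g$, and all of whose heights are less than $i+g+4$. By Proposition~\ref{pieces}, it has a clean piece $S$ of period at most $N$ that climbs by at least $8N+2k+12$.

Every line of $S$ has a link among the first $N$ links of $S$ and another among the last $N$. Consequently there are at least $2k+7$ strands whose points in the lines of $S$ all lie between links of $S$. By cleanness these points belong to $S$. Discard the strands, at most two, that contain an end of $S$. In each remaining strand, a point that lies in one line of $S$ is an inner point, so its other line is also a line of $S$. Since the tree is connected, the whole strand lies in $S$.

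Thus $S$ contains at least $2k+5$ points of $W$. It also misses all strands from $3g+6$ onwards, while $\rho(S)\le k+2$. Again this contradicts the choice of $W$.
\end{proof}

\subsection{Completing the decision procedure}

\begin{proof}[Proof of Theorem \ref{main}(b)]
A grid class lies in $\Av(B)$ exactly when it contains no element of $B$. For each $m$ there are only finitely many matrices whose graph is a path on $m$ vertices. So if $\C$ lacks the long path property, a search finds an $m$ for which none of their classes lies in $\C$.

Compute $k=b^m$ and the bound $d$ of Theorem~\ref{widthbound}, and put $N=\max(N(k),N(2d))$. If there is no anchored coil of period at most $N$, then $\C$ has width at most $d$, and it is wqo by Theorem~\ref{bounded}.
\end{proof}

The algorithm runs two searches in parallel. The first looks for a member of $\C$ with an anchored coil, and answers ``not wqo'' if it finds one. The second looks for the integer $m$. If it succeeds, it computes $N$ and examines the members of $\C$ of length at most $(b+4)(N+1)+3$ for anchored coils. By Lemma~\ref{pump} and Theorem~\ref{main}, this decides the question.

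A class with the long path property has unbounded tree-width \cite{JOP}. Also, Bevan \cite{Be} proved that the growth rate of a monotone grid class is the square of the spectral radius of its graph. For a path on $m$ vertices this is $4\cos^2(\pi/(m+1))$, so the long path property forces lower growth rate at least $4$. This proves all of Corollary~\ref{algorithm} except its last sentence.

\subsection{Grid classes with one cycle per component}

The remaining assertion follows from the next result, which shows that one of the two searches succeeds.

\begin{proposition}
Suppose that $\C$ lies in a monotone grid class whose graph $G$ has at most one cycle in each component. If $\C$ has the long path property, then some member has an anchored coil.
\end{proposition}

\begin{proof}
Take a grid class in $\C$ whose graph is a very long path $\lambda_1,\lambda_2,\dots$. Take a member consisting of many strands, as in a system, and grid it according to $G$. Some two consecutive strands are not cut by this gridding in any $\lambda_i$. Restrict to these two. Now each $\lambda_i$ lies in one row or column of $G$, and each cell of the path lies in a cell of $G$ of the same slope.

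The union of two consecutive cells of the path is not monotone, so they lie in different cells of $G$. We obtain a non-backtracking walk in $G$. Apart from a bounded number of steps, it winds around a single cycle, of length $c$ say. Consider only this part.

For $e=c$ or $e=2c$, chosen as small as possible, $\lambda_i$ and $\lambda_{i+e}$ always lie in the same row or column of $G$ and have the same direction. Since the cells of $G$ are monotone, whether $\lambda_{i+e}$ follows $\lambda_i$ in that direction does not depend on $i$. Reversing all directions if necessary, we may assume that it does.

If $e=2c$, two residue classes modulo $e$ share each row or column of the cycle. They advance in opposite directions, and so pass each other at most once. Hence there is a long stretch on which the $e$ residue classes span disjoint intervals. These intervals form a frame.

Within the grid class of the path, choose one point $p_i$ in each cell of this stretch so that $p_i$ precedes $p_{i-1}$ in their common line. This gives a long coil with $e$ lines. Still within that class, we may add a second point to each cell, immediately after $p_i$ in both of its lines. Then every link has an extra point inside it, so no piece with a link is clean. By Proposition~\ref{pieces}, some member of $\C$ has an anchored coil.
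\end{proof}

\end{document}
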